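\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\mse}{mse}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\htn}{\hat\tau_{\textsc n}}
\newcommand{\seff}{\sigma_{\mathrm{eff}}}
\newcommand{\sres}{\sigma_{\mathrm{res}}}
\newcommand{\Gmon}{G_{\mathrm{mon}}}
\newcommand{\Gany}{G_{\mathrm{any}}}
\newcommand{\ue}{\underline e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf What can adjustment gain when the treatment affects missingness? Exact efficiency bounds for randomized experiments}
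\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adjusting for incomplete covariates improves the precision of a randomized experiment, provided that the treatment has no effect on which values are missing. This proviso is doubtful when covariates are collected after assignment, and the current advice is then to discard every incomplete covariate. We determine exactly what can be gained without it. For bounded outcomes and any unit-level restriction on how the treatment may change the recorded covariates, one convex program gives the length of the shortest valid one-sided confidence interval for the average treatment effect, including its constant. A difference in means of adjusted outcomes attains this length and is also valid under the design-based framework. If the effect on missingness is unrestricted, worst-case imputation is optimal, and a single incomplete covariate stops being useful exactly when its number of missing values reaches an explicit multiple of $\sqrt N$. If the direction of the effect is known, an isotonic regression is optimal, and the loss relative to the classical semiparametric bound is at most proportional to the fraction of incomplete cases. We also construct a point estimator that keeps this gain and is asymptotically never worse than the difference in means, and we characterize when such an improvement exists. Lastly, we extend the efficiency bound to general bounded average causal estimands, whether or not they are identified or differentiable.
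\end{abstract}

\section{Introduction}

Randomization makes the difference in means unbiased for the average treatment effect (Neyman 1923). It also balances every variable that is fixed before assignment, and covariate adjustment turns this balance into precision. Lin (2013) showed that least squares with interactions does so without a correct outcome model. The best possible adjustment attains the semiparametric bound of Hahn (1998); see also Tsiatis et al.\ (2008).

Zhao and Ding (2024) carried this theory over to covariates with missing values. Their methods need no model for the missingness and rest on one substantive assumption: the treatment does not change which entries are missing. The same assumption underlies White and Thompson (2005) and Song et al.\ (2023). It is in doubt when covariates are collected at follow-up, because the two arms may then differ in their contact with the investigators. Zhao and Ding (2024) showed that, without it, all of their methods can be inconsistent except the one that drops every incomplete covariate, and they recommended that method. This agrees with the general warning against adjusting for variables affected by the treatment (Rosenbaum 1984). It can also forfeit a highly prognostic covariate because of a few missing values. Is this loss necessary?

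The answer depends on what the analyst knows about the effect of the treatment on the recorded covariates. We let this knowledge be an arbitrary restriction on the two potential records of a unit, and obtain five results. First, we find the efficiency bound for one-sided confidence intervals at every population, over all procedures and with the exact constant (Theorems \ref{thm:bound} and \ref{thm:attain}). Second, the difference in means can be improved at no asymptotic cost in mean squared error if and only if this bound is nontrivial (Theorem \ref{thm:point}). Third, if the treatment can only reduce missingness, the loss in variance is at most proportional to the fraction of incomplete cases. One procedure achieves this for every covariate distribution, without smoothness conditions (Proposition \ref{prop:mon} and Corollary \ref{cor:mon}). Fourth, if the effect on missingness is unrestricted, there is a sharp threshold at order $\sqrt N$ missing values (Proposition \ref{prop:any}). Lastly, the bound extends to partially identified estimands, where it gives a necessary and sufficient condition for root-$N$ inference at a given population (Theorem \ref{thm:general}).

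Several ingredients have precedents. In Gaussian models with convex parameter spaces, optimal one-sided intervals come from a hardest two-point problem (Donoho 1994; Cai and Low 2004; Armstrong and Koles\'ar 2018), and our lower bounds follow that plan. Ketz and McCloskey (2021) and Cox (2024) shortened intervals by using inequalities on finitely many nuisance parameters. Rieder (2014) gave power bounds over tangent cones, with the level controlled at the vertex of the cone; we control it over the whole model. Ji et al.\ (2023) combined Kantorovich duality with sample splitting to obtain valid confidence bounds for causal effects, and our confidence bounds have the same form. We show that this form loses nothing against any other procedure, and we identify the dual pair to use. Worst-case imputation and monotone missingness are familiar from Horowitz and Manski (2000) and Lee (2009). The clipping in Proposition \ref{prop:any} parallels Huber (1968), and our point estimator is in the spirit of the restricted normal estimators of Rueda and Salvador (1995).

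Section \ref{sec:setup} sets up the problem and Section \ref{sec:strategies} defines the procedures. Section \ref{sec:theory} gives the general theory, which Section \ref{sec:missing} applies to missing covariates. Section \ref{sec:ext} treats other estimands and Section \ref{sec:discussion} states the limits of the results. The Supplementary Material contains all proofs.

We write $a_+=\max(a,0)$, $a_-=\max(-a,0)$, and $\nu(f)=\int f\,d\nu$. To \emph{clip} a function to an interval is to replace each value by the nearest point of the interval. Let $\Phi$ be the standard normal distribution function. Fix $\alpha\in(0,1/2)$ and $\beta\in(1/2,1)$, and let
\[
q_\alpha=\Phi^{-1}(1-\alpha),\qquad s=q_\alpha+\Phi^{-1}(\beta),\qquad t_N=s/\sqrt N .
\]

\section{Basic setup when the treatment can affect the covariate record}\label{sec:setup}

\subsection{Potential records and valid inference}

Complete randomization assigns $N_z$ of $N$ units to level $z\in\{0,1\}$. Let $e_z=N_z/N$. Under level $z$, unit $i$ has outcome $Y_i(z)$ and \emph{record} $W_i(z)$, which is what the analyst would see of its covariates. We observe the assignment $Z_i$ together with $W_i=W_i(Z_i)$ and $Y_i=Y_i(Z_i)$. Records lie in a compact metric space $\cW$. A closed set $G\subseteq\cW\times\cW$ containing the diagonal lists the pairs of records that the analyst regards as possible. We assume Condition \ref{cond} in Sections \ref{sec:setup}--\ref{sec:missing}.

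\begin{condition}\label{cond}
Every unit has $(W_i(1),W_i(0))\in G$ and $Y_i(1),Y_i(0)\in[0,1]$, and $\min(e_0,e_1)\ge\ue$ for a constant $\ue>0$.
\end{condition}

Let $\cP$ be the set of laws $P$ of $(W(1),Y(1),W(0),Y(0))$ that obey these restrictions, and let $P_z$ be the law of $(W(z),Y(z))$. The estimand is $\tau=\tau(P)=E\{Y(1)-Y(0)\}$. Under the \emph{design-based framework}, the potential values are fixed and $P$ is their empirical law. Under the \emph{super-population framework}, the units are independent draws from $P$. Unless we say otherwise, $P$, $\cW$, and $G$ may change with $N$.

A possibly randomized lower confidence bound $L$ is \emph{valid} under a framework if
\[
\limsup_{N\to\infty}\ \sup_P\ \pr_P\{L>\tau(P)\}\le\alpha,
\]
with the supremum over all populations satisfying Condition \ref{cond}. We measure its precision at $P$ by the $\beta$-quantile of the excess length $\tau-L$, the analog of the minimum detectable effect at power $\beta$. Upper bounds follow on replacing $Y$ by $1-Y$, and the two together give equal-tailed intervals.

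Let $\htn$ be the difference in means. An estimator $T$ \emph{does no harm} if
\[
\limsup_{N\to\infty}\ \sup_P\ N\{\mse_P(T)-\mse_P(\htn)\}\le0 .
\]

\subsection{Missing data and running examples}

Let the covariates lie in a product $\cX=\prod_{j=1}^J\cX_j$ of compact metric spaces. A factor $\cX_j$ may be a block of variables that go missing together, and unbounded covariates may first be mapped into $[0,1]$. Write $*$ for a missing entry, treated as an isolated point, so that $\cW=\prod_j(\cX_j\cup\{*\})$. Write $w'\preceq w$ if $w'$ results from erasing some, possibly none, of the entries of $w$.

\begin{example}[no effect]\label{ex:none}
Let $G$ be the diagonal. This is the assumption of Zhao and Ding (2024).
\end{example}

\begin{example}[monotone effect]\label{ex:mon}
Let $\Gmon=\{(w,w'):w'\preceq w\}$. The treatment may reveal entries but never hides them. The opposite direction follows by relabeling the arms.
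\end{example}

\begin{example}[unrestricted effect]\label{ex:any}
Let $\Gany=\{(w,w'):w\preceq x\text{ and }w'\preceq x\text{ for some }x\in\cX\}$. The treatment leaves the covariates unchanged but affects their missingness arbitrarily.
\end{example}

In all three examples, missingness may depend on the missing values and on the potential outcomes. Other choices of $G$ describe treatment-dependent recall errors or genuinely post-treatment variables.

\section{Strategies for adjusting for an affected record}\label{sec:strategies}

\subsection{Safe adjustments}

For a pair $g=(g_1,g_0)$ of bounded Borel functions on $\cW$, consider the adjusted outcomes $Y_i-g_{Z_i}(W_i)$. Their difference in means has expectation $\tau-b(g)$ and super-population variance $\sigma^2(g)/N$, where
\[
b(g)=Eg_1(W(1))-Eg_0(W(0)),\qquad
\sigma^2(g)=\sum_{z=0,1}e_z^{-1}\var\{Y(z)-g_z(W(z))\}.
\]
Call $g$ \emph{safe} if $g_1(w)\ge g_0(w')$ for all $(w,w')\in G$. A safe pair has $b(g)\ge0$ in every population, so its bias can only make a lower confidence bound conservative. Call a single function $f$ \emph{monotone} if $(f,f)$ is safe.

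For the Wald bound based on a safe $g$, the $\beta$-quantile of the excess length is approximately $b(g)+t_N\sigma(g)$. This suggests the convex program
\begin{equation}\label{eq:ell}
\ell_P(t)=\inf_{g\text{ safe}}F_t(g),\qquad F_t(g)=b(g)+t\sigma(g).
\end{equation}
The unadjusted analysis has $F_t(0)=t\sigma(0)$.

\subsection{A confidence bound and a point estimator}

Draw a pilot sample of $m_z=\lceil\rho N_z\rceil$ units at random from arm $z$, where $\rho\to0$ and $\rho\sqrt N\to\infty$. Let $m=m_0+m_1$. Splitting within arms leaves the remaining \emph{main sample} completely randomized (Lu et al.\ 2025). A \emph{learner} is any rule that maps the pilot data to a safe pair $\hat g$ with values in $[-1,2]$.

Let $\hat\tau(g)$ be the difference in means of the adjusted outcomes in the main sample, and let $\hat\sigma^2(g)$ be the analog of $\sigma^2(g)$ formed from their sample variances. Our confidence bound is
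\begin{equation}\label{eq:L}
\hat L=\hat\tau(\hat g)-\{q_\alpha\hat\sigma(\hat g)+\rho^{1/4}\}/\sqrt N .
\end{equation}
The vanishing term $\rho^{1/4}$ protects against nearly degenerate populations.

For point estimation, let $\hat g'$ be the output of a learner for the outcome $1-Y$. Then $\hat\tau(\hat g)$ is biased downward and $\hat\tau(-\hat g')$ is biased upward. We correct the difference in means only when it falls on the wrong side of one of them:
\begin{equation}\label{eq:star}
\hat\tau_\star=\htn+\{\hat\tau(\hat g)-\hat\tau(0)\}_+-\{\hat\tau(0)-\hat\tau(-\hat g')\}_+ .
\end{equation}

\subsection{The partition learner}

Partition $\cW$ into $K=o(\rho\sqrt N)$ Borel cells. Any $K=o(\sqrt N)$ is possible for a suitable $\rho$. Let $\cC_N$ be the polytope of safe pairs that are constant on cells and take values in $[-1,2]$. Under $\Gmon$, we also require $g_1=g_0$.

Let $\tilde\nu_z$ be the cell frequencies in arm $z$ of the pilot, $\tilde\nu$ the pooled frequencies, and $\tilde\sigma(g)$ the plug-in pilot estimate of $\sigma(g)$. Let $\gamma=(K/m)^{1/4}$. The \emph{partition learner} minimizes over $\cC_N$ the convex function
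\begin{equation}\label{eq:learner}
\begin{cases}
\tilde\nu(g_1-g_0)+t_N\tilde\sigma(g)&\text{if }\|\tilde\nu_1-\tilde\nu_0\|_1\le\gamma,\\
\tilde\nu_1(g_1)-\tilde\nu_0(g_0)+\gamma\tilde\sigma(g)&\text{otherwise.}
\end{cases}
\end{equation}
The first line applies when the records look alike in the two arms. The second applies when they visibly differ.

\section{Efficiency theory}\label{sec:theory}

\subsection{The efficiency bound}

Let $\sres^2=\sum_ze_z^{-1}E\var\{Y(z)\mid W(z)\}$. We exclude perfectly predictable outcomes by requiring $\sres\ge\kappa$ for a constant $\kappa>0$. Theorem \ref{thm:bound} shows that no procedure of any form improves on \eqref{eq:ell}.

\begin{theorem}\label{thm:bound}
Assume the super-population framework. There is a constant $C$, depending only on $(\ue,\kappa,\alpha,\beta)$, with the following property. For every $N\ge C$, every $P\in\cP$ with $\sres\ge\kappa$, and every possibly randomized statistic $L$,
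\[
\pr_P\{\tau-L<\ell_P(t_N)\}\le\beta+C(\alpha_N-\alpha)_++C/\sqrt N,
\]
where $\alpha_N=\sup_{Q\in\cP}\pr_Q\{L>\tau(Q)\}$.
\end{theorem}

The function $\ell_P$ is concave with $\ell_P(0)=0$. Applying the theorem with a slightly smaller $\beta$ therefore shows that every valid bound has a $\beta$-quantile of excess length at least $\{1-o(1)\}\ell_P(t_N)$. This holds at each population, even for a procedure tailored to that population. The constant $C$ does not involve $\cW$, $G$, or the missing proportions, which allows us to study missingness that is rare relative to $N$.

The bound also applies to procedures that are valid only under the design-based framework, at populations where Neyman's variance formula is not conservative.

\begin{proposition}\label{prop:design}
Let $G$ be transitive, as in Examples \ref{ex:none} and \ref{ex:mon}, or let $G=\Gany$ with $J=1$. Suppose that $P$ has $W(1)=W(0)$, a constant effect $Y(1)-Y(0)$, and $\sres\ge\kappa$. If $L$ is valid under the design-based framework, then for every $\eta>0$,
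\[
\limsup_{N\to\infty}\ \pr\{\tau-L<\ell_P(t_N)-\eta/\sqrt N\}\le\beta,
\]
where the randomization probability is averaged over finite populations drawn from $P$.
\end{proposition}

\subsection{Attaining the bound}

Say that $\hat L$ \emph{attains} $a_N$ along a sequence of populations if $\liminf\pr(\tau-\hat L\le a_N+\eta/\sqrt N)\ge\beta$ for every $\eta>0$.

\begin{theorem}\label{thm:attain}
Parts (i) and (ii) hold under both frameworks.
\begin{enumerate}
\item[(i)] For every learner, $\hat L$ is valid. It attains $a_N=O(N^{-1/2})$ whenever $F_{t_N}(\hat g)\le a_N+o_P(N^{-1/2})$. In particular, along every sequence of populations some valid bound attains $\ell_P(t_N)$.
\item[(ii)] With the partition learner, $\hat L$ attains $\min_{\cC_N}F_{t_N}$ along every sequence of populations in which $W(1)$ and $W(0)$ have the same law. If the cells are single points and $\sres\ge\kappa$, this minimum equals $\ell_P(t_N)$ for large $N$.
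\item[(iii)] Assume the super-population framework, a fixed finite $\cW$ and fixed $G$, and cells that are single points. With the partition learner, $\hat L$ attains $\ell_P(t_N)$ at every fixed $P\in\cP$ with $\sres>0$.
\end{enumerate}
\end{theorem}

Part (i) shows that Theorem \ref{thm:bound} is sharp everywhere. Parts (ii) and (iii) require no knowledge of $P$. Section \ref{sec:missing} extends part (ii) to continuous covariates.

\subsection{Point estimation}

Define
\[
\Gamma(g)=\sigma^2(0)-\sigma^2(g),\qquad
\omega^2(g)=\sum_ze_z^{-1}\var\{g_z(W(z))\},\qquad
p(g)=\Phi\{-\sqrt N\,b(g)/\omega(g)\},
\]
with $p(g)=0$ if $\omega(g)=0$. Thus $\Gamma(g)$ is the variance reduction from $g$, and $p(g)$ approximates the probability that the corresponding correction in \eqref{eq:star} is active. Say that the record is \emph{useless} along a sequence of populations if, for both outcomes $Y$ and $1-Y$,
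\[
\sqrt N\,\ell_P(H/\sqrt N)-H\sigma(0)\to0\qquad\text{for every }H>0 .
\]

\begin{theorem}\label{thm:point}
\begin{enumerate}
\item[(i)] Assume either framework. Along any sequence of populations with $\Gamma(\hat g)\ge-o_P(1)$ and $\Gamma(-\hat g')\ge-o_P(1)$,
\[
N\{\mse(\htn)-\mse(\hat\tau_\star)\}\ge E\{p(\hat g)\Gamma(\hat g)_++p(\hat g')\Gamma(-\hat g')_+\}-o(1).
\]
The partition learner meets this condition along every sequence, so with that learner $\hat\tau_\star$ does no harm.
\item[(ii)] Assume the super-population framework, and fix a sequence of populations with $\sres\ge\kappa$. An estimator $T$ that does no harm and has $\limsup N\{\mse(\htn)-\mse(T)\}>0$ along this sequence exists if and only if the record is not useless.
\end{enumerate}
\end{theorem}

The program \eqref{eq:ell} therefore decides whether to adjust, for point estimation as well as for intervals. When adjustment can help, part (i) obtains a gain with no first-order penalty at the populations where the adjusted estimators are biased. To use a benchmark that already adjusts for a function $f\in[0,1]$ of covariates known to be unaffected, apply part (i) to the outcome $(1+Y-f)/2$.

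\section{Application to missing covariates}\label{sec:missing}

We now evaluate the bound at populations with $W(1)=W(0)=W$. The classical gain exists at these populations, and we ask how much of it remains for an analyst who cannot assume Example \ref{ex:none}. Let $\eps$ be the probability that $W$ has a missing entry, and let
\[
\mu_z(w)=E\{Y(z)\mid W=w\},\qquad \mu=e_0\mu_1+e_1\mu_0,\qquad \seff^2=\sres^2+\var(\mu_1-\mu_0).
\]
Functions inside moments are evaluated at $W$. The quantity $\seff^2$ is the bound of Hahn (1998). Writing $\mu_1=\mu+e_1(\mu_1-\mu_0)$ and $\mu_0=\mu-e_0(\mu_1-\mu_0)$ gives
\begin{equation}\label{eq:identity}
\sigma^2(f,f)=\seff^2+\var(\mu-f)/(e_0e_1).
\end{equation}
The classical gain is thus $\sigma^2(0)-\seff^2=\var(\mu)/(e_0e_1)$. Propositions \ref{prop:mon} and \ref{prop:any} assume $W(1)=W(0)$, $\sres\ge\kappa$, and $0<t\le\ue\kappa/8$.

\subsection{Monotone effect on missingness}

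\begin{proposition}\label{prop:mon}
If $G$ is transitive, then $\ell_P(t)=t\sigma_G$, where
\[
\sigma_G^2=\seff^2+\inf_{f\text{ monotone}}\var(\mu-f)/(e_0e_1).
\]
In Example \ref{ex:none}, $\sigma_G=\seff$. In Example \ref{ex:mon}, $\sigma_G^2\le\seff^2+\eps/(e_0e_1)$.
\end{proposition}

Under $\Gmon$, the optimal adjustment is the least squares fit to $\mu$ among functions that cannot increase when an entry is erased. To relate it to the missingness-indicator method, let $M_j$ indicate that a real covariate $x_j$ is missing. The function $\sum_j\{a_jx_j(1-M_j)+a_j'M_j\}$ is monotone exactly when $a_j'\le\min_{x\in\cX_j}a_jx$ for all $j$. That method thus becomes safe once its implied imputed values are constrained to lie at or beyond the appropriate ends of the covariate ranges.

A \emph{product partition} splits each $\cX_j$ into finitely many Borel sets and keeps $\{*\}$ separate. Let $\sigma_G'$ be the value of $\sigma_G$ for the outcome $1-Y$.

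\begin{corollary}\label{cor:mon}
Let $G=\Gmon$, and use the partition learner with nested product partitions whose mesh tends to zero. Suppose that $e_1$ converges. Fix any $P$ with $W(1)=W(0)$ and $\sres>0$. Under the super-population framework, and under the design-based framework for almost every sequence of units drawn from $P$, the bound $\hat L$ attains $s\sigma_G/\sqrt N$, and
\[
N\{\mse(\htn)-\mse(\hat\tau_\star)\}+o(1)\ \ge\ \sigma^2(0)-\frac{\sigma_G^2+\sigma_G'^2}{2}\ \ge\ \frac{\var(\mu)-\eps}{e_0e_1}.
\]
If $J=1$, the middle term is at least half of the classical gain, whatever the value of $\eps$.
\end{corollary}

\subsection{Unrestricted effect on missingness}

For a continuous function $f$ on $\cX$, let $f^\uparrow(w)$ and $f^\downarrow(w)$ be the maximum and minimum of $f(x)$ over $x\succeq w$. The pair $(f^\uparrow,f^\downarrow)$ is safe under $\Gany$. It amounts to \emph{worst-case imputation}, in opposite directions in the two arms.

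\begin{proposition}\label{prop:any}
Let $G=\Gany$. The constants in $O(\cdot)$ below depend only on $\ue$.
\begin{enumerate}
\item[(i)] $\ell_P(t)=\inf_fF_t(f^\uparrow,f^\downarrow)+O(t^{3/2})$.
\item[(ii)] $\ell_P(t)=t\seff+O(\eps+t\sqrt\eps+t^{3/2})$.
\item[(iii)] Suppose that a subvector $U$ is never missing under $P$ and that, given $U$, all other entries are missing together with probability at least $\eps'>0$. Then $\ell_P(t)=t\sigma_U+O(t\sqrt{t/\eps'})$, where $\sigma_U$ is the minimum of $\sigma(f,f)$ over functions $f$ of $U$.
\item[(iv)] If $J=1$, then $\ell_P(t)=\min_{a\le a'}\Psi(a,a')+O(t^{3/2})$, where
\[
\Psi(a,a')=\eps(a'-a)+t\left\{\seff^2+\frac{E\dist(\mu,[a,a'])^2}{e_0e_1}\right\}^{1/2}.
\]
The minimum equals the unadjusted value $t\sigma(0)$ if and only if
\begin{equation}\label{eq:threshold}
\eps\ \ge\ \eps^\star=\frac{t\,E|\mu-E\mu|}{2e_0e_1\sigma(0)} .
\end{equation}
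\end{enumerate}
\end{proposition}

Take $t=t_N$. By part (i), worst-case imputation is first-order optimal among all procedures. By part (ii), the classical gain survives in full if the number of incomplete cases is $o(\sqrt N)$. By part (iii), nothing beyond the complete covariates can be used if $\sqrt N\eps'\to\infty$, so the recommendation of Zhao and Ding (2024) to drop the others is then optimal.

Part (iv) describes the transition. The optimal adjustment clips $\mu$ to $[a,a']$ and imputes $a'$ under treatment and $a$ under control. The partition learner attains this value for a continuous covariate whenever $\{*\}$ is a cell and the cell averages of $\mu$ approach $\mu$ in $L^2$. Indeed, clipping the cell averages in place of $\mu$ leaves $b$ unchanged and changes $\sigma$ by $o(1)$.

\subsection{Summary and a numerical illustration}

Table \ref{tb} summarizes the optimal strategies.

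\begin{table}[ht]
\caption{\label{tb}Optimal adjustment at populations in which the treatment does not change the record.}
\centering
\begin{tabular}{|l|l|l|}\hline
assumed effect on missingness & optimal adjustment & first-order length\\\hline
none & $\mu$ & $s\seff/\sqrt N$\\\hline
monotone & isotonic regression of $\mu$ & $s\sigma_G/\sqrt N$\\\hline
unrestricted, $\sqrt N\eps\to0$ & worst-case imputation & $s\seff/\sqrt N$\\\hline
unrestricted, $J=1$, $\eps<\eps^\star$ & clipping and worst-case imputation & $\min\Psi$\\\hline
unrestricted, $J=1$, $\eps\ge\eps^\star$ & none & $s\sigma(0)/\sqrt N$\\\hline
\end{tabular}
\end{table}

For illustration, let $J=1$. Suppose that $\mu$ is uniform on an interval among the complete cases and that $\mu(*)$ is the midpoint. Under $\Gmon$, the fraction of the classical gain that remains is exactly
\begin{equation}\label{eq:fraction}
(1+3\sqrt\eps)/(1+\sqrt\eps)^3 .
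\end{equation}
This equals $0.91$, $0.85$, and $0.77$ for $\eps=0.05$, $0.1$, and $0.2$. Under $\Gany$, take equal arms, a constant effect, $\alpha=0.025$, and $\beta=0.8$. If the record explains a fraction $R^2$ of the outcome variance, the threshold \eqref{eq:threshold} is about $2.4R\sqrt N$ missing values. With $N=900$ and $R=0.5$, about $4\%$ missingness removes the entire gain. Knowing the direction of the effect would preserve more than $90\%$ of it.

\section{Extensions to other estimands}\label{sec:ext}

The same reasoning gives an efficiency bound for estimands that are only partially identified. Let $O(z)$ be everything observed on a unit under level $z$, with values in a compact metric space. Let $G$ be any nonempty closed set of possible pairs $(O(1),O(0))$, let $\cP$ be the set of laws on $G$, and let $P_z$ be the law of $O(z)$. For a lower semicontinuous $c:G\to[0,1]$, consider the estimand and its sharp lower bound,
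\[
\theta(P)=E\,c(O(1),O(0)),\qquad \theta_L(P)=\min\{\theta(Q):Q\in\cP,\ Q_1=P_1,\ Q_0=P_0\}.
\]
For example, $G$ may encode monotone attrition or the absence of defiers. The function $c$ may indicate that the unit benefits, or may be the smallest rescaled effect compatible with partly missing outcomes.

Call a bounded Borel pair $\phi$ \emph{dual} if $\phi_1(o)-\phi_0(o')\le c(o,o')$ on $G$. In this section and in the proof of Theorem \ref{thm:general}, let
\[
b(\phi)=\theta_L(P)-P_1(\phi_1)+P_0(\phi_0),\qquad \sigma^2(\phi)=\sum_ze_z^{-1}\var\{\phi_z(O(z))\},
\]
with $e_z$ at its limit in $(0,1)$. Define
\[
\sigma_\star=\lim_{\eta\downarrow0}\ \inf\{\sigma(\phi):\phi\text{ dual},\ b(\phi)\le\eta\}\in[0,\infty].
\]
Validity now refers to $\theta$ in place of $\tau$.

\begin{theorem}\label{thm:general}
Assume the super-population framework, and fix $G$, $c$, and any $P\in\cP$.
\begin{enumerate}
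\item[(i)] If $L$ is valid and $0<\sigma'<\sigma_\star$, then $\limsup\pr_P\{\theta_L(P)-L<s\sigma'/\sqrt N\}\le\beta$.
\item[(ii)] If $\sigma_\star<\infty$, some valid $L$ has $\theta_L(P)-L=O_P(N^{-1/2})$ and $\liminf\pr_P\{\theta_L(P)-L\le s\sigma'/\sqrt N\}\ge\beta$ for all $\sigma'>\sigma_\star$.
\end{enumerate}
In particular, a valid bound with root-$N$ excess length at $P$ exists if and only if $\sigma_\star<\infty$.
\end{theorem}

The efficiency bound is thus the smallest variance among the optimal Kantorovich potentials, understood as $L^2$ limits of dual pairs. Theorem \ref{thm:general} requires neither differentiability of $\theta_L$ nor uniqueness of the potentials. Section \ref{sec:missing} shows why this matters: under $\Gmon$ and $W(1)=W(0)$, every monotone adjustment has zero bias, and the whole gain comes from choosing among them.

\section{Discussion}\label{sec:discussion}

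When the treatment may affect missingness, the value of an incomplete covariate depends mainly on whether the direction of that effect is known. If it is, we recommend \eqref{eq:L} and \eqref{eq:star} with monotone adjustments. If it is not, we recommend worst-case imputation below the threshold \eqref{eq:threshold} and dropping the covariate above it.

The results have four limits. First, they are first-order results for bounded outcomes. Second, the design-based lower bound covers constant effects only. With heterogeneous effects, our intervals remain valid under that framework but can be conservative. Third, the bounds that attain Theorems \ref{thm:bound} and \ref{thm:general} at an arbitrary population are tailored to that population. Data-driven attainment is proved only in the cases of Theorem \ref{thm:attain}(ii)--(iii) and Section \ref{sec:missing}. Fourth, $\hat L$ can be loose when the treatment changes the record by too little for the pilot to detect. Spending a small part of $\alpha$ on the unadjusted bound and reporting the larger of the two limits this loss, as in Ketz and McCloskey (2021). The point estimator $\hat\tau_\star$ needs no such protection.

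\section*{References}
\begin{description}\setlength{\itemsep}{0pt}
\item Armstrong, T. B. and Koles\'ar, M. (2018). Optimal inference in a class of regression models. \emph{Econometrica} 86, 655--683.
\item Cai, T. T. and Low, M. G. (2004). An adaptation theory for nonparametric confidence intervals. \emph{Ann. Statist.} 32, 1805--1840.
\item Cox, G. F. (2024). A simple and adaptive confidence interval when nuisance parameters satisfy an inequality. arXiv:2409.09962.
\item Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22, 238--270.
\item Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. \emph{Econometrica} 66, 315--331.
\item Hodges, J. L. and Lehmann, E. L. (1951). Some applications of the Cram\'er--Rao inequality. \emph{Proc. Second Berkeley Symp.}, 13--22.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.
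\item Horowitz, J. L. and Manski, C. F. (2000). Nonparametric analysis of randomized experiments with missing covariate and outcome data. \emph{J. Amer. Statist. Assoc.} 95, 77--84.
\item Huber, P. J. (1968). Robust confidence limits. \emph{Z. Wahrsch. Verw. Gebiete} 10, 269--278.
\item Ji, W., Lei, L., and Spector, A. (2023). Model-agnostic covariate-assisted inference on partially identified causal effects. arXiv:2310.08115.
\item Ketz, P. and McCloskey, A. (2021). Short and simple confidence intervals when the directions of some effects are known. arXiv:2109.08222.
\item Lee, D. S. (2009). Training, wages, and sample selection: estimating sharp bounds on treatment effects. \emph{Rev. Econ. Stud.} 76, 1071--1102.
\item Li, X. and Ding, P. (2017). General forms of finite population central limit theorems with applications to causal inference. \emph{J. Amer. Statist. Assoc.} 112, 1759--1769.
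\item Lin, W. (2013). Agnostic notes on regression adjustments to experimental data: reexamining Freedman's critique. \emph{Ann. Appl. Stat.} 7, 295--318.
\item Lu, X., Shi, L., Liu, H., and Ding, P. (2025). Conditional cross-fitting for unbiased machine-learning-assisted covariate adjustment in randomized experiments. arXiv:2508.15664.
\item Neyman, J. (1923). On the application of probability theory to agricultural experiments. Translated in \emph{Statist. Sci.} 5 (1990), 465--472.
\item Rieder, H. (2014). One-sided confidence about functionals over tangent cones. arXiv:1412.1701.
\item Rosenbaum, P. R. (1984). The consequences of adjustment for a concomitant variable that has been affected by the treatment. \emph{J. Roy. Statist. Soc. A} 147, 656--666.
\item Rueda, C. and Salvador, B. (1995). Reduction of risk using restricted estimators. \emph{Comm. Statist. Theory Methods} 24.
\item Sion, M. (1958). On general minimax theorems. \emph{Pacific J. Math.} 8, 171--176.
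\item Song, Y., Hughes, J. P., and Ye, T. (2023). Adjusting for incomplete baseline covariates in randomized controlled trials: a cross-world imputation framework. arXiv:2302.01269.
\item Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36, 423--439.
\item Tsiatis, A. A., Davidian, M., Zhang, M., and Lu, X. (2008). Covariate adjustment for two-sample treatment comparisons in randomized clinical trials: a principled yet flexible approach. \emph{Stat. Med.} 27, 4658--4677.
\item Villani, C. (2003). \emph{Topics in Optimal Transportation}. American Mathematical Society.
\item White, I. R. and Thompson, S. G. (2005). Adjusting for partially missing baseline measurements in randomized trials. \emph{Stat. Med.} 24, 993--1007.
\item Zhao, A. and Ding, P. (2024). To adjust or not to adjust? Estimating the average treatment effect in randomized experiments with missing covariates. \emph{J. Amer. Statist. Assoc.} 119, 450--460. arXiv:2108.00152.
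\end{description}

\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}\Large\bf Supplementary Material\end{center}

Section \ref{sec:lemmas} gives five lemmas. Sections \ref{sec:pf-bound}--\ref{sec:pf-general} prove the results in the order of the main text.

\section*{Notation}

If $dQ_z/dP_z=1+h_z$ for $z=0,1$, let $d(Q,P)^2=\sum_ze_zP_z(h_z^2)$. The triangle inequality gives
\begin{equation}\label{eq:lip}
|\sigma(g)-\sigma(g')|^2\le\sum_ze_z^{-1}P_z\{(g_z-g_z')^2\}.
\end{equation}
We use Kantorovich duality in the following form (Villani 2003, Theorem 1.3). Let $c$ be a lower semicontinuous function from a product of two compact metric spaces to $[0,\infty]$. The minimum of $\int c$ over couplings of probability measures $\nu_1$ and $\nu_0$ is attained, and equals the supremum of $\nu_1(\phi_1)-\nu_0(\phi_0)$ over continuous pairs with $\phi_1(o)-\phi_0(o')\le c(o,o')$.

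\section{Lemmas}\label{sec:lemmas}

Call a set $\cC$ of safe pairs \emph{rich} if it has two properties. First, it is a convex cone that contains the constant pairs $(a,a)$ and is closed under clipping both components to a common interval. Second, any probability measures with $\nu_1(g_1)\ge\nu_0(g_0)$ for all $g\in\cC$ have a coupling supported on $G$. Part (i) of the next lemma is due to Strassen (1965).

\begin{lemma}\label{lem:rich}
The following sets are rich: (i) all safe pairs, and all continuous safe pairs; (ii) for transitive $G$, the pairs $(f,f)$ with $f$ monotone; (iii) for $\Gmon$, the pairs $(f,f)$ with $f$ monotone and constant on the cells of some member of a nested sequence of product partitions whose mesh tends to zero.
\end{lemma}

\begin{proof}
The first property is immediate in each case.

(i) Apply Kantorovich duality to the indicator of the complement of $G$. If $\phi$ is feasible, then $-\phi$ is safe, so $\nu_1(\phi_1)-\nu_0(\phi_0)\le0$. Hence an optimal coupling puts no mass outside $G$.

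For the other cases, it now suffices to find, for every continuous safe $g$ and every $\eta>0$, a function $f$ in the class with $g_0\le f\le g_1+\eta$. Indeed, this gives $\nu_1(g_1)+\eta\ge\nu_1(f)\ge\nu_0(f)\ge\nu_0(g_0)$.

(ii) Take $f(w)=\max\{g_0(w'):(w,w')\in G\}$. It is upper semicontinuous because $G$ is compact, monotone because $G$ is transitive, and satisfies $g_0\le f\le g_1$.

(iii) Choose a partition on whose cells $g_0$ varies by at most $\eta$. Order the cells by erasure, and on a cell $A$ let $f=\max_{B\preceq A}\sup_Bg_0$. Then $f$ is monotone and $f\ge g_0$. If $w\in A$ and $B\preceq A$, some erasure $w'$ of $w$ lies in $B$, so $\sup_Bg_0\le g_0(w')+\eta\le g_1(w)+\eta$.
\end{proof}

Lemma \ref{lem:dual} is the key step. It turns the solution of \eqref{eq:ell} into a population that obeys Condition \ref{cond} and is hard to distinguish from $P$.

\begin{lemma}\label{lem:dual}
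Let $\cC$ be rich and $P\in\cP$.
\begin{enumerate}
\item[(i)] If $t\sigma(0)\le1$, then $\inf_\cC F_t$ is unchanged by restricting to pairs with values in $[-1,2]$.
\item[(ii)] If $\sres\ge\kappa$ and $0<t\le\ue\kappa/8$, then $\inf_\cC F_t=\ell_P(t)$. Moreover, some $Q\in\cP$ has $dQ_z/dP_z=1+h_z$ with
\[
|h_z|\le4t/(\ue\kappa),\qquad d(Q,P)=t,\qquad \tau(Q)=\tau(P)-\ell_P(t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to consider $g$ with $F_t(g)\le F_t(0)$, so that $0\le b(g)\le1$. Add a common constant so that $P_0(g_0)=0$ and $P_1(g_1)=b(g)$. Let $a_z=P_z(Y-g_z)$. Then $Y(z)-a_z\in[-1,2]$. Clipping $g$ to $[-1,2]$ therefore does not increase $|Y(z)-a_z-g_z|$, and so does not increase $\sigma$. It does not increase $b$ either, because $g_1(W(1))\ge g_0(W(0))$ almost surely and clipping is nondecreasing and 1-Lipschitz.

(ii) Part (i) applies because $\kappa\le\sigma(0)$ and $\sigma^2(0)\le1/(2\ue)$. Let $\bar\cC$ be the closure of $\cC$ in $L^2(P_1)\times L^2(P_0)$. The function $F_t$ is convex and continuous, hence weakly lower semicontinuous. By part (i) and weak compactness, it has a minimizer $g^*$ over $\bar\cC$ with values in $[-1,2]$. Let $\sigma^*=\sigma(g^*)\ge\sres\ge\kappa$ and $r_z=Y-g_z^*-P_z(Y-g_z^*)$, so that $|r_z|\le4$. Define
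\[
h_1=-\frac{t\,r_1}{e_1\sigma^*},\qquad h_0=\frac{t\,r_0}{e_0\sigma^*},\qquad dQ_z=(1+h_z)\,dP_z .
\]
Then $P_z(h_z)=0$, $|h_z|\le4t/(\ue\kappa)\le1/2$, and $\sum_ze_zP_z(h_z^2)=t^2$.

The derivative of $F_t$ at $g^*$ in the direction $g$ is
\[
b(g)-\frac t{\sigma^*}\sum_ze_z^{-1}P_z(r_zg_z)=Q_1(g_1)-Q_0(g_0).
\]
Since $\bar\cC$ is a convex cone, this is nonnegative for every $g\in\cC$ and zero for $g=g^*$. By richness, the record marginals of $Q_1$ and $Q_0$ have a coupling on $G$. Drawing each $Y(z)$ from its conditional law under $Q_z$ extends this coupling to a law $Q\in\cP$. The equality at $g^*$ gives
\[
\tau(Q)=Q_1(Y-g_1^*)-Q_0(Y-g_0^*)=\tau(P)-b(g^*)+P_1(h_1r_1)-P_0(h_0r_0)=\tau(P)-F_t(g^*).
\]

Finally, let $g$ be any safe pair, not necessarily in $\cC$. Since $Q\in\cP$, the Cauchy--Schwarz inequality gives
\[
\tau(Q)\ge Q_1(Y-g_1)-Q_0(Y-g_0)\ge\tau(P)-b(g)-t\sigma(g).
\]
Hence $F_t(g)\ge F_t(g^*)=\inf_\cC F_t$, which proves $F_t(g^*)=\ell_P(t)$.
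\end{proof}

\begin{lemma}\label{lem:np}
Assume the super-population framework. Suppose that $dQ_z/dP_z=1+h_z$ with $|h_z|\le A/\sqrt N\le1/2$ and $d(Q,P)=t_N$. Every event $\mathcal E$ determined by the data and independent randomization satisfies
\[
\pr_P(\mathcal E)\le\beta+C\{\pr_Q(\mathcal E)-\alpha\}_++C/\sqrt N,
\]
where $C$ depends only on $(A,\alpha,\beta)$.
\end{lemma}

\begin{proof}
Given the assignment, the log likelihood ratio $\Lambda$ of $P$ to $Q$ is a sum of $N$ independent terms $-\log(1+h_{Z_i})$, each bounded by $2A/\sqrt N$. By Taylor expansion, up to $O(N^{-1/2})$, it has mean $s^2/2$ under $P$, mean $-s^2/2$ under $Q$, and variance $s^2$ under both. Let $k=sq_\alpha-s^2/2$. The Berry--Esseen theorem gives $\pr_Q(\Lambda>k)=\alpha+O(N^{-1/2})$ and $\pr_P(\Lambda>k)=\beta+O(N^{-1/2})$. The result follows from the Neyman--Pearson inequality
\[
\pr_P(\mathcal E)-\pr_P(\Lambda>k)\le\exp(k)\{\pr_Q(\mathcal E)-\pr_Q(\Lambda>k)\}.\qedhere
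\]
\end{proof}

Let $P'$ be the empirical law of the potential values in the main sample under the design-based framework, and let $P'=P$ under the super-population framework. Let $b'$ be the analog of $b$ under $P'$. Let $\Delta(g)$ be the variance of $Y(1)-Y(0)-g_1(W(1))+g_0(W(0))$ under $P'$ in the former framework, and zero in the latter.

\begin{lemma}\label{lem:sampling}
The following hold under both frameworks, uniformly over populations. Parts (i)--(iii) condition on the pilot, and are also uniform over its realizations and over pairs $g$ with values in $[-2,2]$.
\begin{enumerate}
\item[(i)] $E\hat\tau(g)=\tau(P')-b'(g)$. If $g$ is safe, then $0\le b'(g)\le\{1+O(\rho)\}b(g)$.
\item[(ii)] $N\var\hat\tau(g)=\sigma^2(g)-\Delta(g)+O(\rho)$ and $\hat\sigma^2(g)=\sigma^2(g)+O_P(\rho)$. The fourth central moment of $\sqrt N\hat\tau(g)$ is bounded.
\item[(iii)] A fixed linear combination of statistics $\sqrt N\hat\tau(g)$ is asymptotically normal after standardization, along any sequence in which its variance is at least $N^{-1/2}$.
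\item[(iv)] Unconditionally, $\sqrt N\{\tau(P')-\tau(P)\}$ and $\sqrt N\{\hat\tau(0)-\htn\}$ are $O(\sqrt\rho)$ in $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given the pilot, the main sample is either a completely randomized experiment on $P'$ or two independent samples from $P_1$ and $P_0$. This gives the expectation in (i). The inequality holds because, under the design-based framework, $Nb(g)$ is a sum of nonnegative terms and $(N-m)b'(g)$ is part of that sum.

For (ii), use Neyman's variance formula. Here $P'$ is within $O(\rho)$ of $P$ in total variation, $(N_z-m_z)/N=e_z+O(\rho)$, and all variables are bounded. The expectation of a convex function of a sample mean is no larger without replacement than with replacement (Hoeffding 1963, Theorem 4). This bounds the fourth moment and shows that the sample moments fluctuate by $O_P(N^{-1/2})=o_P(\rho)$.

For (iii), the statistic is a constant plus $N^{-1/2}$ times a sum of bounded terms, and the variance of the sum diverges. Lindeberg's theorem applies to independent samples. Under complete randomization, the sum runs over a simple random sample from bounded numbers $a_i$ with $\max_i(a_i-\bar a)^2/\sum_i(a_i-\bar a)^2\to0$. With sampling fractions bounded away from zero and one, this is the condition of Li and Ding (2017, Theorem 1).

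For (iv), both $\tau(P')-\tau(P)$ and $\hat\tau(0)-\htn$ are sums of $O(\rho)$ multiples of differences between pilot and main-sample means. These differences are $O\{(\rho N)^{-1/2}\}$ in $L^2$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $(\xi,X_1,X_2)$ be jointly normal with $E\xi=0$ and $EX_k\ge0$. Let $p_k=\pr(X_k<0)$. Then
\[
E\{\xi+(X_1)_--(X_2)_-\}^2\le\var\xi-p_1\{\var\xi-\var(\xi-X_1)\}-p_2\{\var\xi-\var(\xi+X_2)\}.
\]
\end{lemma}

\begin{proof}
A degenerate $X_k$ has $(X_k)_-=0$ and $p_k=0$, so it contributes to neither side. Otherwise, Gaussian integration by parts gives $E\{\xi(X_k)_-\}=-p_k\cov(\xi,X_k)$ and
\[
E(X_k)_-^2=p_k\var X_k-(EX_k)\,E(X_k)_-\le p_k\var X_k .
\]
Expand the square and drop the nonpositive term $-2E\{(X_1)_-(X_2)_-\}$. The left side is then at most $\var\xi+p_1\{\var X_1-2\cov(\xi,X_1)\}+p_2\{\var X_2+2\cov(\xi,X_2)\}$, which equals the right side.
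\end{proof}

\section{The efficiency bound}\label{sec:pf-bound}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
For large $N$, we have $t_N\le\ue\kappa/8$. Take $Q$ from Lemma \ref{lem:dual} with $t=t_N$. The event $\{\tau(P)-L<\ell_P(t_N)\}$ equals $\{L>\tau(Q)\}$, so its probability under $Q$ is at most $\alpha_N$. Apply Lemma \ref{lem:np} with $A=4s/(\ue\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:design}]
Take $Q$ as above, with record marginals $\nu_1$ and $\nu_0$, and let $a=4t_N/(\ue\kappa)$. Since $W(1)=W(0)$ under $P$, these marginals are within $O(a)$ in total variation. We keep $Q_1$ and $Q_0$ and change their coupling so that the effect is nearly constant.

First, $\nu_1$ and $\nu_0$ have a coupling on $G$ with mass $O(a)$ off the diagonal. For transitive $G$, put $\nu_1\wedge\nu_0$ on the diagonal. The two remainders have equal mass and inherit the inequalities against monotone functions, so Lemma \ref{lem:rich}(ii) couples them on $G$. For $\Gany$ with $J=1$, put the restriction of $\nu_1\wedge\nu_0$ to $\cX$ on the diagonal, pair the excess of each $\nu_z$ on $\cX$ with $*$, and put mass $1-(\nu_1\vee\nu_0)(\cX)$ on $(*,*)$. This mass is nonnegative, because under $Q$ the covariate value shown by at least one record has a sub-probability law that dominates both $\nu_z$ on $\cX$.

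Second, the conditional outcome laws satisfy $Q_z(\cdot\mid w)\ge(1-2a)P_z(\cdot\mid w)$. Given records $(w,w)$, draw $(Y(1),Y(0))$ from $P(\cdot\mid w)$ with probability $1-2a$, and otherwise independently from the normalized remainders. Given unequal records, draw the outcomes independently from their conditional laws under $Q_1$ and $Q_0$.

The new $Q\in\cP$ has $Y(1)-Y(0)=\tau(P)$ with probability $1-O(a)$. A finite population drawn from it therefore has average effect $\tau(Q)+o_P(N^{-1/2})$, and it satisfies Condition \ref{cond}. Design-based validity gives $\pr_Q\{L>\tau(Q)+\eta/\sqrt N\}\le\alpha+o(1)$. Apply Lemma \ref{lem:np} to this event.
\end{proof}

\section{Attainment}

\begin{proof}[Proof of Theorem \ref{thm:attain}]
(i) Let $V$ be $\sqrt N\hat\tau(\hat g)$ minus its conditional mean given the pilot, and let $v$ be its conditional variance. For fixed $q\ge0$, uniformly over populations and pilots,
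\begin{equation}\label{eq:tail}
\pr(\pm V>q\sqrt v+\rho^{1/4}/2\mid\text{pilot})\le1-\Phi(q)+o(1).
\end{equation}
Along sequences with $v\ge N^{-1/2}$, this follows from Lemma \ref{lem:sampling}(iii). Otherwise, Chebyshev's inequality bounds the left side by $4(\rho N)^{-1/2}\to0$. Lemma \ref{lem:sampling} also gives $\sqrt v\le\sigma(\hat g)+O(\sqrt\rho)$ and
\[
\sqrt N(\hat L-\tau)=V-\sqrt N\,b'(\hat g)-q_\alpha\sigma(\hat g)-\rho^{1/4}+O_P(\sqrt\rho).
\]
Since $b'(\hat g)\ge0$, validity follows from \eqref{eq:tail} with $q=q_\alpha$. Applying \eqref{eq:tail} to $-V$ with $q=\Phi^{-1}(\beta)$ shows that, on an event of probability at least $\beta-o(1)$,
\[
\sqrt N(\tau-\hat L)\le\{1+O(\rho)\}\sqrt NF_{t_N}(\hat g)+o_P(1).
\]
This proves the second claim. For the third, let the learner return a fixed safe pair with values in $[-1,2]$ and $F_{t_N}(g)\le\ell_P(t_N)+1/N$, which exists by Lemma \ref{lem:dual}(i).

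(ii) For a cell $A$ and $k\in\{0,1,2\}$, the average of $Y^k1(W\in A)$ in arm $z$ of the pilot is unbiased, with variance at most $P_z(W\in A)/m_z$. By the Cauchy--Schwarz inequality, its absolute errors summed over the cells have expectation at most $(K/m_z)^{1/2}=O(\gamma^2)$. Let $\nu_z$ denote the population cell probabilities. Along every sequence of populations, it follows that
\begin{equation}\label{eq:uniform}
\|\tilde\nu_z-\nu_z\|_1=O_P(\gamma^2),\qquad \sup_{\cC_N}|\tilde\sigma-\sigma|=O_P(\gamma).
\end{equation}

Now let $\nu_1=\nu_0=\nu$. With probability tending to one, the learner uses the first line of \eqref{eq:learner}, which we denote by $\tilde F$. Let $\chi^2=\sum_A\{\tilde\nu(A)-\nu(A)\}^2/\nu(A)$, summed over cells with $\nu(A)>0$. Then $E\chi^2=O(K/m)=o(N^{-1/2})$. Since $0\le g_1-g_0\le3$, the Cauchy--Schwarz inequality gives
\[
\sqrt N\,|\tilde\nu(g_1-g_0)-b(g)|\le\sqrt N\chi\{3b(g)\}^{1/2}\le N^{1/4}\chi\{1+\sqrt Nb(g)\}.
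\]
Together with \eqref{eq:uniform}, this gives $\sqrt N|\tilde F-F_{t_N}|\le o_P(1)(1+\sqrt NF_{t_N})$ uniformly on $\cC_N$. Because $\sqrt N\min_{\cC_N}F_{t_N}\le s\sigma(0)$ is bounded, we obtain $F_{t_N}(\hat g)\le\min_{\cC_N}F_{t_N}+o_P(N^{-1/2})$, and part (i) applies. For single-point cells, Lemmas \ref{lem:rich} and \ref{lem:dual} identify the minimum with $\ell_P(t_N)$.

(iii) By part (ii), we may assume $\nu_1\ne\nu_0$. The learner then uses the second line of \eqref{eq:learner} with probability tending to one. The polytope $\cC_N$ is now fixed. Let $\cC^0=\{g\in\cC_N:b(g)=0\}$. Write $g\in\cC_N$ as a convex combination of vertices, and move all weight on vertices with $b>0$ to the pair $0$. This yields $g^0\in\cC^0$ with $\|g-g^0\|_\infty\le Cb(g)$, where $C$ depends on $P$.

By \eqref{eq:uniform} and the pilot version of \eqref{eq:lip}, the criterion at $g$ exceeds that at $g^0$ by at least $b(g)\{1-O_P(\gamma)\}$, uniformly in $g$. Hence $\hat g\in\cC^0$ with probability tending to one. On $\cC^0$, the criterion equals $\gamma\sigma(g)+O_P(\gamma^2)$ uniformly, so $\sigma(\hat g)\le\min_{\cC^0}\sigma+o_P(1)$. The same comparison of $g$ with $g^0$ gives $\ell_P(t)=t\min_{\cC^0}\sigma$ for small $t$. Part (i) completes the proof.
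\end{proof}

\section{Point estimation}

\begin{proof}[Proof of Theorem \ref{thm:point}(i)]
First fix a sequence of populations and pilot realizations whose outputs $g$ and $g'$ satisfy $\Gamma(g)\ge-o(1)$ and $\Gamma(-g')\ge-o(1)$. Let
\[
\xi=\sqrt N\{\hat\tau(0)-\tau(P')\},\quad X_1=\sqrt N\{\hat\tau(0)-\hat\tau(g)\},\quad X_2=\sqrt N\{\hat\tau(-g')-\hat\tau(0)\},
\]
and let $S=\xi+(X_1)_--(X_2)_-$. We claim that, conditionally on the pilot,
\begin{equation}\label{eq:claim}
ES^2\le\var\xi-p(g)\Gamma(g)_+-p(g')\Gamma(-g')_++o(1).
\end{equation}

The means $EX_1=\sqrt Nb'(g)$ and $EX_2=\sqrt Nb'(g')$ are nonnegative. Thus $(X_k)_-\le|X_k-EX_k|$, and $S$ has a bounded fourth moment by Lemma \ref{lem:sampling}(ii). It suffices to prove \eqref{eq:claim} along subsequences on which all bounded quantities involved converge and each $EX_k$ converges in $[0,\infty]$. On such a subsequence, the centered vector $(\xi,X_1,X_2)$ has a normal limit by Lemma \ref{lem:sampling}(iii) and the Cram\'er--Wold device. There are three cases for $X_1$.

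If $EX_1\to\infty$, then $(X_1)_-\to0$ in $L^2$, and $p(g)\to0$ by Lemma \ref{lem:sampling}(i). If $\omega(g)\to0$, then $(X_1)_-\to0$ in $L^2$, and $\Gamma(g)\to0$. In both cases we may replace $X_1$ by zero.

In the remaining case, $b'(g)\to0$. The variable $g_1(W(1))-g_0(W(0))$ lies in $[0,3]$ and has mean $b'(g)$ under $P'$, so it tends to zero in $L^2(P')$. Hence $\Delta(g)-\Delta(0)\to0$. Lemma \ref{lem:sampling}(ii), applied to the outcome $Y$ and to the outcome $0$, gives
\[
\var\xi-\var(\xi-X_1)=\Gamma(g)+o(1),\qquad \var X_1=\omega^2(g)+o(1).
\]
By Lemma \ref{lem:sampling}(i), the limiting probability of $X_1<0$ is at least the limit of $p(g)$.

The same three cases apply to $X_2$. Lemma \ref{lem:gauss} and uniform integrability now give \eqref{eq:claim}.

Choose $\eta_N\to0$ such that $\Gamma(\hat g)$ and $\Gamma(-\hat g')$ both exceed $-\eta_N$ with probability tending to one. On this event, \eqref{eq:claim} holds uniformly, since it holds along every sequence. Off this event, all its terms are bounded. We may therefore average \eqref{eq:claim} over the pilot. By Lemma \ref{lem:sampling}(iv), $\sqrt N(\hat\tau_\star-\tau)-S$ and $\sqrt N(\htn-\tau)-\xi$ tend to zero in $L^2$. This proves the inequality.

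For the partition learner, compare $\hat g$ with $0\in\cC_N$. In the first line of \eqref{eq:learner}, the linear term is nonnegative. In the second, it is at least $b(\hat g)-O_P(\gamma^2)\ge-O_P(\gamma^2)$. In both cases, \eqref{eq:uniform} gives $\sigma(\hat g)\le\sigma(0)+O_P(\gamma)$. The same argument for $1-Y$ gives $\sigma(-\hat g')\le\sigma(0)+O_P(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}(ii)]
Suppose that the record is not useless, say for the outcome $Y$. Along a subsequence, there are $H,\eta>0$ and safe pairs $g_N$ with values in $[-1,2]$ such that $\sqrt Nb(g_N)+H\sigma(g_N)\le H\sigma(0)-\eta$. Then $\sqrt Nb(g_N)$ is bounded and $\omega(g_N)\ge\sigma(0)-\sigma(g_N)\ge\eta/H$. Thus $p(g_N)\Gamma(g_N)$ is bounded away from zero. Set $g_N=0$ off the subsequence. Let $\hat g=g_N$ if $\tilde\sigma(g_N)\le\tilde\sigma(0)$ and $\hat g=0$ otherwise, and let $\hat g'=0$. These two pilot estimates are consistent uniformly over populations. By part (i), $\hat\tau_\star$ does no harm and has a positive gain along the subsequence.

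Conversely, suppose that the record is useless and that $T$ does no harm. We use the information inequality as in Hodges and Lehmann (1951). Write $\sigma=\sigma(0)$ and $T'=\sqrt N\{T-\tau(P)\}/\sigma$. Since $N\mse_P(\htn)=\sigma^2$, it suffices to show that $\liminf\var_PT'\ge1$. Pass to a subsequence attaining this lower limit.

Fix $H>1$. Lemma \ref{lem:dual}, applied to $Y$ and to $1-Y$, gives $Q^\pm\in\cP$ with marginal densities $1+O(N^{-1/2})$ and
\[
d(Q^\pm,P)=H/\sqrt N,\qquad \tau(Q^\pm)=\tau(P)\pm\{H\sigma+o(1)\}/\sqrt N .
\]
For $|u|\le H$, let $Q_u=(1-|u|/H)P+(|u|/H)Q^{\operatorname{sign}u}\in\cP$. Since $T$ does no harm, $E_u(T'-u)^2\le1+o(1)$ uniformly in $u$. On each side of zero, the likelihood is a polynomial in $u$ and the Fisher information is $1+o(1)$. The bias $B_N(u)=E_uT'-u$ is continuous, and the Cram\'er--Rao inequality gives
\[
B_N(u)^2+\{1+B_N'(u)\}^2\le1+o(1)\qquad(u\ne0).
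\]
Hence the $B_N$ are bounded and uniformly Lipschitz. A further subsequence converges uniformly to a Lipschitz function $B$ with $B'\le-B^2/2$ almost everywhere.

Wherever $B\ne0$, we have $(1/B)'\ge1/2$. If $B(u)<0$, then $B$ stays negative on $[u,H]$, so $|B(u)|\le2/(H-u)$. If $B(u)>0$, then $B$ is positive on $[-H,u]$, so $B(u)\le2/(H+u)$. Thus $|B|\le2/(H-1)$ on $[-1,1]$.

The chi-squared divergence of the sample law under $Q_u$ from that under $P$ is at most $\exp(u^2)-1$. For $0<u\le1$, the Cauchy--Schwarz inequality therefore gives
\[
\liminf\var_PT'\ge\frac{\{u+B(u)-B(0)\}^2}{\exp(u^2)-1}\ge\frac{\{u-4/(H-1)\}_+^2}{\exp(u^2)-1}.
\]
Let $H\to\infty$ and then $u\to0$.
\end{proof}

\section{Missing covariates}

\begin{proof}[Proof of Proposition \ref{prop:mon}]
By Lemmas \ref{lem:rich}(ii) and \ref{lem:dual}, it suffices to minimize over pairs $(f,f)$ with $f$ monotone. They have $b=0$, so \eqref{eq:identity} gives the formula. In Example \ref{ex:none}, every $f$ is monotone. In Example \ref{ex:mon}, let $f=\mu$ on complete records and $f=0$ elsewhere. Since $\mu\in[0,1]$, this $f$ is monotone and $E(\mu-f)^2\le\eps$.
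\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mon} and \eqref{eq:fraction}]
Fix $\eta>0$. By Lemmas \ref{lem:rich}(iii) and \ref{lem:dual} at the limit of $e_1$, some monotone $f$ with values in $[-1,2]$ is constant on the cells of one of the partitions and has $\sigma(f,f)\le\sigma_G+\eta$. The pair $(f,f)$ lies in $\cC_N$ for large $N$. Under the design-based framework, its finite-population variances and those of the pair $0$ converge almost surely to their values under $P$.

All pairs in $\cC_N$ have $b=0$, so the proof of Theorem \ref{thm:attain}(ii) gives $\sigma(\hat g)\le\sigma_G+o_P(1)$. Likewise, $\sigma(-\hat g')\le\sigma_G'+o_P(1)$. Moreover, $p=1/2$ unless $\omega=0$, in which case $\Gamma=0$. The first two claims follow from Theorem \ref{thm:attain}(i), Theorem \ref{thm:point}(i), and Proposition \ref{prop:mon}.

For $J=1$, let $f=\max\{\mu,\mu(*)\}$ and $f'=\min\{\mu,\mu(*)\}$. Both $f$ and $-f'$ are monotone, and $f+f'=\mu+\mu(*)$. Also $\cov(f,f')\ge0$, because both are nondecreasing functions of $\mu$. Hence
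\[
\var(\mu-f)+\var(\mu-f')=\var f'+\var f\le\var\mu,
\]
which proves the last claim.

For \eqref{eq:fraction}, rescale the interval to $[-1,1]$. Given $f(*)=2a-1$ with $a\in[0,1]$, the best monotone fit is $\max(\mu,2a-1)$ on $\cX$, with squared error $\eps(1-2a)^2+\frac43(1-\eps)a^3$. This is smallest at $a=\sqrt\eps/(1+\sqrt\eps)$. Dividing by $\var\mu=(1-\eps)/3$ and subtracting from one gives \eqref{eq:fraction}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:any}]
For the lower bounds, Lemmas \ref{lem:rich} and \ref{lem:dual} let us restrict to continuous safe $g$ with values in $[-1,2]$ and $F_t(g)\le t\sigma(0)$. Such pairs have $E(g_1-g_0)^2\le3b(g)=O(t)$. By \eqref{eq:lip},
\begin{equation}\label{eq:sandwich}
\sigma(g')=\sigma(g)+O(\sqrt t)\quad\text{whenever both components of $g'$ lie between $g_0$ and $g_1$.}
\end{equation}

(i) Let $f(x)=\max_{w\preceq x}g_0(w)$, which is continuous. Any two erasures of $x$ form a pair in $\Gany$, so $g_0(w)\le f(x)\le g_1(w)$ whenever $w\preceq x$. Hence $g_0\le f^\downarrow\le f^\uparrow\le g_1$. It follows that $b(f^\uparrow,f^\downarrow)\le b(g)$, and \eqref{eq:sandwich} gives $F_t(f^\uparrow,f^\downarrow)\le F_t(g)+O(t^{3/2})$. The reverse inequality between the infima holds because $(f^\uparrow,f^\downarrow)$ is safe.

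(ii) By \eqref{eq:sandwich} and \eqref{eq:identity}, $\sigma(g)\ge\sigma(g_0,g_0)-O(\sqrt t)\ge\seff-O(\sqrt t)$. For the upper bound, let $g_1=g_0=\mu$ on complete records and $(g_1,g_0)=(1,0)$ elsewhere. This pair is safe, with $b=\eps$ and $\sigma\le\seff+O(\sqrt\eps)$.

(iii) Let $W^0$ be $W$ with all entries outside $U$ erased, and let $a_z=g_z(W^0)$, a function of $U$. Both $(W,W^0)$ and $(W^0,W)$ lie in $\Gany$, so the intervals $[g_0(W),g_1(W)]$ and $[a_0,a_1]$ intersect. Therefore
\[
|g_z(W)-a_0|\le\{g_1(W)-g_0(W)\}+(a_1-a_0).
\]
Since $b(g)\ge E\{(a_1-a_0)1(W=W^0)\}\ge\eps'E(a_1-a_0)$, we get $E\{g_z(W)-a_0\}^2\le6b(g)/\eps'$. Thus $\sigma(g)\ge\sigma_U-O(\sqrt{t/\eps'})$. For the upper bound, let $g_1=g_0=E(\mu\mid U)$ on records that show all of $U$, and $(g_1,g_0)=(1,0)$ elsewhere. This pair is safe, with $b=0$ and $\sigma=\sigma_U$.

(iv) Let $a=g_0(*)$, $a'=g_1(*)$, and $f=\max(g_0,a)$. Safety gives $g_0\le f\le g_1$ and $a\le f\le a'$, and we have $b(g)\ge\eps(a'-a)$. With $k=E(\mu-f)$,
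\[
\var(\mu-f)\ge E\dist(\mu,[a+k,a'+k])^2 .
\]
Equations \eqref{eq:sandwich} and \eqref{eq:identity} then give $F_t(g)\ge\Psi(a+k,a'+k)-O(t^{3/2})$.

Conversely, $\Psi$ has a minimizer with $[a,a']\subseteq[0,1]$, and it satisfies $\eps(a'-a)\le\Psi(E\mu,E\mu)=t\sigma(0)$. Let $f$ be $\mu$ clipped to $[a,a']$. Set $g_1=g_0=f$ on $\cX$, $g_1(*)=a'$, and $g_0(*)=a$. This pair is safe with $b(g)=\eps(a'-a)$. Equations \eqref{eq:lip} and \eqref{eq:identity} give $F_t(g)\le\Psi(a,a')+O(t^{3/2})$.

Finally, $\Psi$ is convex on $\{a\le a'\}$, because $\dist(\mu,[a,a'])=\max(a-\mu,\mu-a',0)$ is nonnegative and convex. Since $E(\mu-E\mu)_\pm=E|\mu-E\mu|/2$, the derivative of $\Psi$ at $(E\mu,E\mu)$ in a direction $(v,v')$ with $v\le v'$ is $(\eps-\eps^\star)(v'-v)$. This point is therefore a minimizer if and only if $\eps\ge\eps^\star$.
\end{proof}

\section{Other estimands}\label{sec:pf-general}

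\begin{proof}[Proof of Theorem \ref{thm:general}]
Extend $c$ by $+\infty$ outside $G$. It remains lower semicontinuous, so Kantorovich duality applies. Write $\theta_L=\theta_L(P)$.

(i) Choose $\sigma''\in(\sigma',\sigma_\star)$ and $\eta>0$ such that $b(\phi)\le\eta$ implies $\sigma(\phi)\ge\sigma''$. With $t=\eta/\sigma''$, every dual $\phi$ has $b(\phi)+t\sigma(\phi)\ge t\sigma''$. Let $\mathcal H$ be the weakly compact convex set of pairs $h$ with $P_z(h_z)=0$ and $\sum_ze_zP_z(h_z^2)\le t^2$. Then
\[
b(\phi)+t\sigma(\phi)=\max_{h\in\mathcal H}\big[\theta_L-P_1\{(1+h_1)\phi_1\}+P_0\{(1+h_0)\phi_0\}\big].
\]
The bracket is affine and continuous in each argument, and one of the two convex domains is compact. The minimax theorem (Sion 1958) therefore gives a single $h\in\mathcal H$ with
\[
P_1\{(1+h_1)\phi_1\}-P_0\{(1+h_0)\phi_0\}\le\theta_L-t\sigma''\qquad\text{for all dual }\phi .
\]
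The pairs $(-\lambda1_A,0)$ and $(0,\lambda1_A)$ are dual for all $\lambda>0$ and Borel sets $A$, so $1+h_z\ge0$ almost surely. By Kantorovich duality, some $Q\in\cP$ has marginal densities $1+h_z$ and $\theta(Q)\le\theta_L-t\sigma''$.

These densities may be unbounded. Let $Q^k$ be $Q$ conditioned on the event $\mathcal E_k=\{h_1(O(1))\le k,\ h_0(O(0))\le k\}$. Its marginal densities are $(1+h_z)Q\{\mathcal E_k\mid O(z)\}/Q(\mathcal E_k)$. They are bounded for each large $k$, and tend to $1+h_z$ in $L^2$ by dominated convergence. Also $\theta(Q^k)\to\theta(Q)$, because $c$ is bounded on $G$. Hence some $k$ has $\theta_L-\theta(Q^k)>\sigma'd(Q^k,P)$. The definition of $\theta_L$ forces $d(Q^k,P)>0$, and the strict inequality persists for large $N$ when $d$ uses the actual $e_z$.

Let $P^0\in\cP$ have the marginals of $P$ and $\theta(P^0)=\theta_L$. For large $N$, let $Q_N=(1-\lambda)P^0+\lambda Q^k$ with $\lambda=t_N/d(Q^k,P)$. This law satisfies the conditions of Lemma \ref{lem:np} and has $\theta(Q_N)\le\theta_L-\sigma't_N$. Apply that lemma to the event $\{L>\theta(Q_N)\}$.

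(ii) Take dual pairs with $b\to0$ and $\sigma\to\sigma_\star$, shifted by common constants so that $P_0(\phi_0)=0$. They are bounded in $L^2$. By weak compactness and Mazur's lemma, convex combinations of them converge in $L^2$ to a pair $\phi^*$ with $b(\phi^*)=0$ and $\sigma(\phi^*)\le\sigma_\star$.

Square integrability gives $E(|\phi_z^*|-B)_+=o(1/B)$ as $B\to\infty$. We can thus choose $B_N\to\infty$ with $a_N=B_N/\sqrt N\to0$ and $\sqrt NE(|\phi_z^*|-B_N)_+\to0$. Take a dual pair within $1/N$ of $\phi^*$ in $L^2$, and clip it to $[-B_N,B_N]$. The result $\phi^N$ is dual, because a difference of clipped values is at most the positive part of the original difference and $c\ge0$. It satisfies $\sqrt Nb(\phi^N)\to0$ and $\sigma(\phi^N)\to\sigma(\phi^*)$.

Let $\hat\theta$ be the full-sample difference in means of $\phi^N_{Z_i}(O_i)$, let $\hat\sigma^2$ be the usual unbiased estimator of $N\var\hat\theta$, and set
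\[
L=\hat\theta-(q_\alpha\hat\sigma+a_N^{1/4})/\sqrt N .
\]
Under any $Q\in\cP$, we have $E\hat\theta\le\theta(Q)$. Let $V=\sqrt N(\hat\theta-E\hat\theta)$ and $v=\var V$. Boundedness gives $\var\hat\sigma^2=O(a_N^2v)$, so $\hat\sigma=\sqrt v+O_P(a_N)$ uniformly in $Q$.

If $v\ge a_N$, the Berry--Esseen error for $V/\sqrt v$ is $O(a_N/\sqrt v)=O(\sqrt{a_N})$. If $v<a_N$, Chebyshev's inequality gives $\pr(|V|>a_N^{1/4}/2)\le4\sqrt{a_N}$. Hence, for fixed $q\ge0$ and uniformly in $Q$,
\[
\pr_Q(\pm V>q\sqrt v+a_N^{1/4}/2)\le1-\Phi(q)+o(1).
\]
Taking $q=q_\alpha$ proves validity. Under $P$, we have $\sqrt N(\theta_L-L)=-V+q_\alpha\sigma(\phi^*)+o_P(1)$ and $v\to\sigma^2(\phi^*)$. This gives the rate, and taking $q=\Phi^{-1}(\beta)$ gives the last claim.
\end{proof}

\end{document}
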